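# Local times on all hyperplanes for Brownian motion and martingales in infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian motion $X$ in any separable Banach space has jointly continuous local times on all closed hyperplanes, and the mean of their supremum is comparable to $E\|X_1\|$ with universal constants. They are Hölder continuous in the level of every order below $1/6$, and this exponent is optimal. For martingales there is no dimension-free bound: in $\mathbb R^d$ the best constant lies between $c(\log d)^{1/2}$ and $C(\log d)^2$.

*Key words:* local time, Barlow–Yor inequality, Brownian motion in Banach spaces, Tanaka's formula, chaining

*MSC:* 60J55, 60G15, 60G17, 60G44, 60B11

## 1 Introduction

Throughout, $\mathcal B$ is a separable real Banach space and $(X_t)_{0\le t\le1}$ is a non-zero $\mathcal B$-valued Brownian motion: a continuous centred Gaussian process with $X_0=0$ and stationary independent increments.

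**1.** The local time of a real continuous martingale $Y$ started at $0$ is defined by
$$\int_0^tf(Y_s)\,d\langle Y\rangle_s=\int_{\mathbb R}f(a)L_t^a(Y)\,da .$$
It is jointly continuous [14] and Hölder continuous in $a$ of every order below $1/2$ [12]. It also satisfies the Barlow–Yor inequality [2]:
$$c\,E\sup_t|Y_t|\le E\sup_aL^a_\infty(Y)\le C\,E\sup_t|Y_t|.\tag{1.1}$$

**2.** For a vector-valued process, each linear functional $\theta$ gives a local time on the hyperplane $\{\theta=a\}$. We ask whether the three properties above hold for all hyperplanes at once, whatever the dimension. To our knowledge this has not been answered, even for Brownian motion in a Hilbert space.

Let $U$ be the closed unit ball of $\mathcal B^*$ with the weak\* topology, which is compact and metrizable. For $\theta\in\mathcal B^*$ and bounded $S\subset\mathcal B^*$, set
$$\sigma(\theta)=\big(E\,\theta(X_1)^2\big)^{1/2},\qquad \sigma(S)=\sup_{\theta\in S}\sigma(\theta),\qquad m(S)=E\sup_{\theta\in S}|\theta(X_1)|.$$
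The seminorm $\sigma$ is continuous on $U$, and $m(S)\ge\sqrt{2/\pi}\,\sigma(S)$. We seek a field satisfying
$$\sigma(\theta)^2\int_0^tf(\theta(X_s))\,ds=\int_{\mathbb R}f(a)L_t^{\theta,a}\,da.\tag{1.2}$$
Such a field extends from $U$ to $\mathcal B^*$ by $L^{r\theta,ra}=rL^{\theta,a}$, $r>0$.

The difficulty is that $L^{\theta,a}-L^{\theta',a}$ has size $\sigma(\theta-\theta')^{1/2}$. In this square-root metric the entropy of $U$ at scale $\delta$ can be almost $\delta^{-4}$, far too large for the usual continuity criteria.

**3.** Nevertheless, no assumption on $\mathcal B$ or on the covariance is needed.

**Theorem 1.1.**

i) *There is an a.s. continuous field $(L_t^{\theta,a})$ on $[0,1]\times U\times\mathbb R$ such that, almost surely, (1.2) holds for all $t$, all $\theta$ and all Borel $f\ge0$.*

ii) *With universal constants $c,C>0$,*
$$c\,E\|X_1\|\le E\sup_{\theta\in U,\,a\in\mathbb R}L_1^{\theta,a}\le C\,E\|X_1\|.$$

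**Remark.**

1. Let $\Gamma$ be the covariance of any sample continuous centred Gaussian process on a compact metric space. Theorem 1.1 applies to the family of Brownian motions with covariance $(s\wedge t)\Gamma(x,y)$. Their local times are jointly continuous, with no condition on the modulus of continuity of $\Gamma$.
2. It follows from i) that $\frac{\sigma(\theta)^2}{2\epsilon}\int_0^t\mathbf 1_{\{|\theta(X_s)-a|\le\epsilon\}}ds$ converges a.s. to $L_t^{\theta,a}$, uniformly in $(t,\theta,a)$.

**4.** The Hölder exponent $1/2$ does not survive. It is replaced by $1/6$.

**Theorem 1.2.**

i) *Let $0<\gamma<1/6$, $S\subset U$, $u\ge0$ and $v=m(S)+u\sigma(S)$. Outside an event of probability at most $Ce^{-u^2}$, for all $\theta\in S$ with $\sigma(\theta)>0$ and all $a,b$,*
$$L_1^{\theta,a}\le C_\gamma v,\qquad |L_1^{\theta,a}-L_1^{\theta,b}|\le C_\gamma v\Big(\frac{v|a-b|}{\sigma(\theta)^2}\Big)^\gamma.\tag{1.3}$$

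ii) *There is a Brownian motion in $\ell^2$ such that, almost surely, for a residual set of $\theta\in\ell^2$, the function $a\mapsto L_1^{\theta,a}$ is not Hölder continuous of any order greater than $1/6$.*

**5.** In dimension one, a time change carries results from Brownian motion to martingales. In higher dimension the two cases differ. For a continuous martingale $M$ in a Hilbert space, put
$$\Lambda(M)=\operatorname*{ess\,sup}_{|\theta|=1}\ \sup_aL^a_\infty(\theta\cdot M).$$
Let $\kappa_d$ be the supremum of $E\Lambda(M)$ over continuous martingales in $\mathbb R^d$ with $M_0=0$ and $|M|\le1$.

**Theorem 1.3.** *For $d\ge2$,*
$$c(\log d)^{1/2}\le\kappa_d\le C(\log d)^2 .$$
*There is a bounded continuous martingale in $\ell^2$ with $\Lambda(M)=\infty$ a.s.*

Hence (1.1) has no extension to Hilbert-valued martingales. We do not determine the exact power of $\log d$, nor what happens at $\gamma=1/6$ in Theorem 1.2.

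**6.** The closest earlier result is due to Bass [3], who constructed jointly continuous local times on hyperplanes for Brownian motion in $\mathbb R^d$. The local times along lines of the Brownian sheet, studied by Walsh [15] and Lacey [9], correspond to $\Gamma(x,y)=x\wedge y$ in the remark above. Sufficient conditions for continuity of families of additive functionals were given by Bass and Khoshnevisan [5] in terms of entropy, and by Marcus and Rosen [11] in terms of Gaussian chaos.

Our proof of Theorem 1.1 replaces $\theta$ by a point of a net, restarts the approximating path on each interval of a fine grid, and counts only the intervals on which the path is near the level. A localization of this last kind was used by Bass and Burdzy [4] for local times on Hölder curves. The upper bound in Theorem 1.3 combines chaining with the variational formula for relative entropy, a device found in Audibert and Bousquet [1].

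**7.** Section 2 gathers the tools. Section 3 proves Theorem 1.1 and point i) of Theorem 1.2. Point ii) is proved in Section 4, and Theorem 1.3 in Section 5.

The positive constants $c,C$ may change from line to line. They are universal unless a dependence is indicated. For standard facts of stochastic calculus we refer to [13].

## 2 Preliminary lemmas

**1.** We use four facts about Gaussian processes; see Chapter 3 of [10], and [7].

- *Concentration.* The supremum of a bounded centred Gaussian process with variances at most $s^2$ exceeds its mean by $su$ with probability at most $e^{-u^2/2}$.
- *Sudakov's inequality.* A bounded $S\subset\mathcal B^*$ contains a $\delta$-net for $\sigma$ of cardinality at most $\exp(Cm(S)^2/\delta^2)$.
- *Chevet's inequality.* Let $A_1,A_2$ be subsets of Hilbert spaces. Let $r_i$ be the supremum of the norm on $A_i$, and $w_i$ the expected supremum of the modulus of the isonormal process on $A_i$. A centred Gaussian process on $A_1\times A_2$ with covariance $\langle x,x'\rangle\langle y,y'\rangle$ has expected supremum at most $C(r_1w_2+r_2w_1)$.
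- *Gordon's inequality.* If $G_1,\dots,G_n$ are independent copies of $X_1$, then $\min_{|x|=1}\|\sum x_iG_i\|$ has mean at least $m(U)-\sigma(U)\sqrt n$. By the Gaussian Poincaré inequality, its variance is at most $\sigma(U)^2$.

**2.** Write $o(\theta)=\sup_{t\le1}|\theta(X_t)|$. Let $o_1,\dots,o_n$ be the same quantity for independent copies $X^1,\dots,X^n$ of $X$.

**Lemma 2.1.** *For bounded $S\subset\mathcal B^*$, with probability at least $1-e^{-u^2/2}$,*
$$\sup_{\theta\in S}\Big(\sum_{i\le n}o_i(\theta)^2\Big)^{1/2}\le C\big(m(S)+\sigma(S)\sqrt n\big)+u\sigma(S).$$

*Proof.* The left side is the supremum of $\sum x_i\theta(X^i_{t_i})$ over $\theta\in S$, $|x|\le1$ and $t_i\le1$. This process has product covariance, with second index set $A_2=\{(x_i\mathbf 1_{[0,t_i]})_i\}\subset L^2[0,1]^n$. Here $r_2=1$, and $w_2\le2\sqrt n$ by Doob's inequality. Apply Chevet's inequality and concentration. ∎

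**3.** When $\sigma(\eta)=1$, let $\ell(\eta,b)$ be the local time at time $1$ and level $b$ of the standard Brownian motion $\eta(X)$.

**Lemma 2.2.** *Let $0<\beta<1/2$ and $\sigma(\eta)=\sigma(\eta')=1$. There is a measurable function $K=K(\eta,\eta')\ge1$ of $X$, with $Ee^{K/C_\beta}\le2$, such that a.s., for $\zeta\in\{\eta,\eta'\}$ and all $b,b'$,*
$$o(\zeta)\le K,\qquad \ell(\zeta,b)\le K,\qquad|\ell(\zeta,b)-\ell(\zeta,b')|\le K^{3/4}|b-b'|^\beta,$$
$$|\ell(\eta,b)-\ell(\eta',b)|\le K\sigma(\eta-\eta')^\beta .$$

*Proof.* Put $Y=\eta(X)$, $Y'=\eta'(X)$, $r=\sigma(\eta-\eta')\le2$ and $\ell^*(\zeta)=\sup_b\ell(\zeta,b)$. Both $o(\zeta)$ and $\ell^*(\zeta)$ have Gaussian tails (see [8] for the latter), so their $L^p$ norms are at most $C\sqrt p$. The upper Burkholder–Davis–Gundy constant in $L^p$ is also at most $C\sqrt p$ [6].

Tanaka's formula reads
$$\ell(\eta,b)=|Y_1-b|-|b|-\int_0^1\operatorname{sgn}(Y-b)\,dY.$$
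The difference of the stochastic integrals at levels $b$ and $b'$ has bracket at most $4|b-b'|\ell^*(\eta)$. The same applies to $\eta'$. Thus, for $p\ge2$ and $|b-b'|\le2$,
$$\|\ell(\zeta,b)-\ell(\zeta,b')\|_p\le Cp^{3/4}|b-b'|^{1/2}.\tag{2.1}$$

Let $\Delta_b=\ell(\eta,b)-\ell(\eta',b)$. The signs of $Y-b$ and $Y'-b$ can differ only when $|Y-b|\le o(\eta-\eta')$. Hence $\int(\operatorname{sgn}(Y-b)-\operatorname{sgn}(Y'-b))\,dY$ has bracket at most $8\,o(\eta-\eta')\ell^*(\eta)$. The remaining terms of $\Delta_b$ have $L^p$ norm at most $Cr\sqrt p$. Therefore $\|\Delta_b\|_p\le Cp\sqrt r$, and interpolation with (2.1) gives
$$\|\Delta_b-\Delta_{b'}\|_p\le Cp\,r^\beta|b-b'|^{1/2-\beta}.$$

Apply Kolmogorov's criterion on $[j,j+2]$, $j\in\mathbb Z$; its constants are uniform for $p\ge p_0(\beta)$. On this interval, the $\beta$-Hölder seminorm of $\ell(\zeta,\cdot)$ has $L^p$ norm at most $C_\beta p^{3/4}$, and $\sup|\Delta|$ has $L^p$ norm at most $C_\beta pr^\beta$.

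These variables vanish unless $o(\eta)\vee o(\eta')\ge|j|-2$. Summing their $p$-th moments over $j$ with the Cauchy–Schwarz inequality gives the same bounds on $\mathbb R$; for $|b-b'|>1$ we use $\ell^*$. So
$$K=1+\sum_{\zeta\in\{\eta,\eta'\}}\big(o(\zeta)+\ell^*(\zeta)+[\ell(\zeta,\cdot)]_\beta^{4/3}\big)+r^{-\beta}\sup_b|\Delta_b|$$
satisfies $\|K\|_p\le C_\beta p$, which gives the exponential moment. Here $[\,\cdot\,]_\beta$ is the Hölder seminorm on $\mathbb R$, and the last term is omitted if $r=0$. ∎

## 3 Proofs of Theorem 1.1 and of point i) of Theorem 1.2

In points **1** and **2**, constants may depend on $\gamma$. For Theorem 1.1 we fix $\gamma=1/10$.

**1.** The main step concerns finitely many normalized functionals. We write $L$ for $L_1$.

**Proposition 3.1.** *Let $T\subset\mathcal B^*$ be finite, with $\sigma=1$ on $T$, and let $w\ge1\vee m(T)$. With probability at least $1-4e^{-w^2}$, for all $\theta\in T$ and all $a,b$,*
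$$L^{\theta,a}\le Cw,\qquad|L^{\theta,a}-L^{\theta,b}|\le Cw(w|a-b|)^\gamma.$$

To prove it, we may round $w$ up to an integer. Fix $\beta\in(3\gamma,1/2)$.

**1.a. Approximation of the path.** For $k\ge0$ set
$$\delta_k=2^{-k},\qquad N_k=4^kw^2,\qquad\tau_k=16^{-k}w^{-2},$$
so that
$$\delta_k\sqrt{N_k}=N_k\sqrt{\tau_k}=w.\tag{3.1}$$
By Sudakov's inequality, $T$ contains a $\delta_k$-net with at most $e^{CN_k}$ points. Let $\theta_k$ be a point of this net nearest to $\theta$.

Let $\mathcal D_k$ be the partition of $[0,1]$ into $4^kN_k$ intervals of length $\tau_k$. For $I\in\mathcal D_k$ with left endpoint $s_I$, put
$$X^I_t=\tau_k^{-1/2}(X_{s_I+t\tau_k}-X_{s_I}).$$
These are independent copies of $X$. We denote by $o_I,\ell_I,K_I$ the quantities of Section 2 built from $X^I$.

Define $Y^k_t=\theta(X_{s_I})+\theta_k(X_t-X_{s_I})$ for $t\in I\in\mathcal D_k$. This path has the continuous occupation density
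$$\mathcal L_k(a)=\sqrt{\tau_k}\sum_{I\in\mathcal D_k}\ell_I(\theta_k,b_I),\qquad b_I=\frac{a-\theta(X_{s_I})}{\sqrt{\tau_k}}.\tag{3.2}$$
Since $T$ is finite, $\mathcal L_k(a)=L^{\theta,a}$ for large $k$.

Let $k\ge1$, and let $\hat I\in\mathcal D_{k-1}$ contain $I\in\mathcal D_k$. Cutting $Y^{k-1}$ along $\mathcal D_k$ gives
$$\mathcal L_{k-1}(a)=\sqrt{\tau_k}\sum_{I\in\mathcal D_k}\ell_I(\theta_{k-1},b_I+e_I),\qquad e_I=\frac{(\theta-\theta_{k-1})(X_{s_I}-X_{s_{\hat I}})}{\sqrt{\tau_k}}.\tag{3.3}$$
Introduce
$$R_I=K_I(\theta_k,\theta_{k-1})+\big(8\,o_{\hat I}(\theta-\theta_{k-1})/\delta_k\big)^2\ \ge1.$$
Both $|e_I|$ and $o_I(\theta-\theta_{k-1})$ are at most $8\,o_{\hat I}(\theta-\theta_{k-1})$. Hence
$$|e_I|\le\delta_k\sqrt{R_I},\qquad o_I(\theta)\le2R_I.\tag{3.4}$$
As $\sigma(\theta_k-\theta_{k-1})\le3\delta_k$, Lemma 2.2 yields
$$|\ell_I(\theta_k,b_I)-\ell_I(\theta_{k-1},b_I+e_I)|\le(3\delta_k)^\beta R_I+\delta_k^\beta R_I^{3/4+\beta/2}\le3\delta_k^\beta R_I.\tag{3.5}$$

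**1.b. Study of the variables $R_I$.** We claim that, for a suitable $C_1$, the following holds with probability at least $1-4e^{-w^2}$:
$$\sum_{I\in A}R_I\le C_1kN_k\quad\text{for all }k\ge1,\ \theta\in T,\ A\subset\mathcal D_k\text{ with }|A|=N_k.\tag{3.6}$$

For fixed $k$ there are at most $(e4^k)^{N_k}\le e^{3kN_k}$ sets $A$, and at most $e^{CN_k}$ pairs $(\theta_k,\theta_{k-1})$. For each set and each pair, independence gives
$$P\Big(\sum_{I\in A}K_I>x\Big)\le2^{N_k}e^{-x/C_\beta}.$$
A union bound with $x=CkN_k$ controls the first term of $R_I$, with failure probability at most $e^{-N_k}$.

For the second term, note that $A$ has at most $N_k$ parent intervals, each counted at most 16 times. Apply Lemma 2.1 to them with $S=\{\theta-\theta_{k-1}:\theta\in T\}$ and $u^2=8kN_k$. We have $m(S)\le2w$ and $\sigma(S)\le2\delta_k$. By (3.1), outside probability $e^{-4kN_k}$,
$$\sup_{\theta\in T}\sum_{I\in A}o_{\hat I}(\theta-\theta_{k-1})^2\le Ck\delta_k^2N_k.$$
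Taking the union over $A$ and summing over $k$ proves the claim.

From now on we work on the event (3.6). Fix $\theta$, and put $L^*=\sup_aL^{\theta,a}<\infty$.

**1.c. Study of the intervals near the level.** Call $I\in\mathcal D_k$ *active* for $a$ if $|b_I|\le2R_I$. By (3.4) and Lemma 2.2, the other intervals contribute nothing to (3.2) or (3.3).

By (3.6), fewer than $N_k$ intervals have $R_I>C_1k$, and the sum of their $R_I$ is at most $C_1kN_k$. On an active interval with $R_I\le C_1k$, (3.4) shows that $\theta(X)$ stays within $4C_1k\sqrt{\tau_k}$ of $a$. By the occupation formula, there are at most $8C_1kL^*/\sqrt{\tau_k}$ such intervals. With (3.1), this gives
$$\sqrt{\tau_k}\sum_{I\text{ active}}R_I\le Ck^2(w+L^*).\tag{3.7}$$
Combining (3.5) and (3.7),
$$\sup_a|\mathcal L_k(a)-\mathcal L_{k-1}(a)|\le C_2k^22^{-k\beta}(w+L^*).\tag{3.8}$$

**1.d. End of the proof of Proposition 3.1.** Choose $k_0\ge1$, depending only on $\beta$, with $\sum_{k>k_0}C_2k^22^{-k\beta}\le1/2$. Split $\mathcal D_{k_0}$ into $4^{k_0}$ sets of size $N_{k_0}$. Then (3.2) and (3.6) give $\mathcal L_{k_0}\le C_1k_04^{k_0}w$. By (3.8),
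$$L^*\le Cw+\tfrac12(w+L^*),$$
so $L^*\le Cw$.

For the Hölder estimate we may now assume $8^{-k}\le w|a-b|<8^{1-k}$ for some $k\ge1$. Lemma 2.2 and (3.7), applied at both levels, give
$$|\mathcal L_k(a)-\mathcal L_k(b)|\le Ck^2w\big(|a-b|/\sqrt{\tau_k}\big)^\beta\le Ck^22^{-k\beta}w.$$
By (3.8), $\sup_a|L^{\theta,a}-\mathcal L_k(a)|$ obeys the same bound. Since $\beta>3\gamma$, this bound is at most $Cw8^{-k\gamma}$. ∎

**2. Proof of (1.3) for countable $S$.** Proposition 3.1 extends to countable sets by monotonicity. For $j\ge0$, apply it to
$$T_j=\Big\{\frac{\theta}{\sigma(\theta)}:\ \theta\in S,\ 2^{-j-1}<\frac{\sigma(\theta)}{\sigma(S)}\le2^{-j}\Big\},\qquad w_j=\frac{2^{j+1}v}{\sigma(S)}.$$
We have $w_j\ge m(T_j)$ and $w_j\ge2^j(1+u)$, so the total failure probability is at most $Ce^{-u^2}$, with $C$ universal. For the corresponding $\theta$ we have $\sigma(\theta)w_j\le2v$, and (1.3) follows by homogeneity.

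**3. Construction of the field at time 1.** Let $D$ be countable and dense in $U$. Almost surely, (1.3) holds on $D$ with some finite $v$.

Let $\sigma(\theta)>0$, and let $\theta_n\in D$ tend to $\theta$. The functions $L^{\theta_n,\cdot}$ are eventually equicontinuous, uniformly bounded and supported in a fixed compact set. Since $\theta_n(X_s)\to\theta(X_s)$ for every $s$, each limit point satisfies (1.2). The limit is therefore unique, and we take it as $L^{\theta,\cdot}$.

The bounds pass to the limit, and the same argument shows that $\theta\mapsto L^{\theta,\cdot}$ is continuous in the uniform norm on $\{\sigma>0\}$. Point i) of Theorem 1.2 now follows for every $S$, by using a countable dense subset. Set $L^{\theta,\cdot}=0$ when $\sigma(\theta)=0$. Integrating the tail bound gives
$$E\sup_{\theta\in S,\,a}L^{\theta,a}\le Cm(S).\tag{3.9}$$
For $S=U$, this is the upper bound in Theorem 1.1.

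The compact sets $S_\delta=\{\theta\in U:\sigma(\theta)\le\delta\}$ decrease to $S_0$. Thus $\sup_{S_\delta}|\theta(X_1)|$ decreases to $\sup_{S_0}|\theta(X_1)|$, which vanishes a.s. by separability. Hence $m(S_\delta)\to0$. By (3.9) and monotonicity, $\sup_{\theta\in S_\delta,\,a}L^{\theta,a}\to0$ a.s. This proves continuity at the points of $S_0$.

**4. Continuity in time.** Apply point **3** to the rescaled increments of $X$ on each dyadic interval. The resulting occupation densities are continuous, hence additive. They define $L_t^{\theta,a}$ for dyadic $t$, continuous in $(\theta,a)$ and non-decreasing in $t$.

Use (1.3) with $u=\sqrt n$ and the Borel–Cantelli lemma. Almost surely, for large $n$, every increment over a dyadic interval of length $2^{-n}$ is at most $C2^{-n/2}(m(U)+\sigma(U)\sqrt n)$, uniformly in $(\theta,a)$. So the field extends continuously to all $t$, and point i) of Theorem 1.1 follows.

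**5. The lower bound.** Write $m=m(U)$ and $s=\sigma(U)$, and choose $\theta_0\in U$ with $\sigma(\theta_0)=s$. If $m<8s$, then $EL^{\theta_0,0}=s\sqrt{2/\pi}\ge cm$.

Otherwise let $n=\lfloor(m/8s)^2\rfloor\ge1$. Cut $[0,1]$ into $n$ equal intervals, let $X^i$ be the rescaled increments, and put $G_i=X^i_1$. Each of the following three events has probability at least $3/4$:
$$\min_{|x|=1}\Big\|\sum x_iG_i\Big\|\ge\frac m2,\qquad\sum\theta_0(G_i)^2\le4ns^2,\qquad\sup_{\theta\in U}\sum o_i(\theta)^2\le Cm^2.$$
This follows from Gordon's and Chebyshev's inequalities, from Markov's inequality, and from Lemma 2.1 respectively.

On their intersection, the restriction of $\theta_0$ to the span of the $G_i$ has norm at most $4s\sqrt n/m\le1/2$. Let $\theta_1\in\mathcal B^*$ be a Hahn–Banach extension of this restriction, and put $\theta=\frac23(\theta_0-\theta_1)$. Then $\theta\in U$, $\sigma(\theta)\ge s/3$, and $\theta(X_{i/n})=0$ for all $i$. Consequently
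$$\int_0^1\theta(X_t)^2dt\le n^{-2}\sum o_i(\theta)^2\le Cm^2/n^2.$$
The path $\theta(X)$ thus spends at least half its time in an interval of length $Cm/n$. Since (1.2) holds for all $\theta$ simultaneously, $\sup_aL^{\theta,a}\ge cs^2n/m\ge cm$. This happens with probability at least $1/4$, and Theorem 1.1 is proved. ∎

## 4 Proof of point ii) of Theorem 1.2

We first make the local time rough by a small anticipating drift. We then reproduce this drift by a small change of $\theta$.

Fix a non-zero $C^2$ function $g$ supported in $[0,1]$. For $j\ge1$ and a continuous path $y$, set
$$\epsilon_j=2^{-3j/2}j^{-2},\qquad D_j(y)=\frac1{\epsilon_j}\int_0^1g'(y_t/\epsilon_j)\,dt.$$
Since $g'$ is Lipschitz and $\int g'=0$,
$$|D_j(y)-D_j(y')|\le C\epsilon_j^{-2}\|y-y'\|_\infty,\qquad|D_j(\theta(X))|\le C\sigma(\theta)^{-2}[L^{\theta,\cdot}]_\gamma\,\epsilon_j^\gamma.\tag{4.1}$$
Let $\mathcal K_j$ be the set of absolutely continuous $h$ on $[0,1]$ with $h(0)=0$ and $\|h'\|_2\le3j^{-2}$.

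**1. Choice of the drift.**

**Lemma 4.1.** *Let $B$ be a real Brownian motion with variance $s^2>0$. With probability tending to $1$ as $j\to\infty$, some $h\in\mathcal K_j$ satisfies $|D_j(B+h)|\ge2^{-j/4}j^{-3}$.*

*Proof.* Constants may depend on $s$. Write $\epsilon=\epsilon_j$, $\tau=4^{-j}$ and $\nu=\lfloor2^j/j\rfloor$. Let $t_1=0$ and $t_{i+1}=\inf\{t\ge t_i+\tau:B_t=0\}$. By the arcsine law, $E(t_2\wedge1)\le C\sqrt\tau$. Hence $P(t_{\nu+1}>1)\le C/j$.

Let $\psi$ be the trapezoid supported on $[0,1]$ and equal to $1$ on $[1/3,2/3]$. Put $\psi_i(t)=\epsilon\psi((t-t_i)/\tau)$. For $A\subset\{1,\dots,\nu\}$, the function $h_A=\sum_{i\in A}\psi_i$ belongs to $\mathcal K_j$, because $\|h_A'\|_2^2\le6\nu\epsilon^2/\tau\le6j^{-4}$.

On $\{t_{\nu+1}\le1\}$ we have $D_j(B+h_A)=D_j(B)+\sum_{i\in A}\xi_i$, where
$$\xi_i=\frac1\epsilon\int_{t_i}^{t_i+\tau}\Big[g'\Big(\frac{B+\psi_i}\epsilon\Big)-g'\Big(\frac B\epsilon\Big)\Big]dt .$$
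The $\xi_i$ are i.i.d. by the strong Markov property. Itô's formula gives $|\frac{s^2}2\xi_1+Z|\le C\epsilon$, with
$$Z=\int_0^\tau\Big[g\Big(\frac{B+\psi_1}\epsilon\Big)-g\Big(\frac B\epsilon\Big)\Big]dB.$$

On $[\tau/3,2\tau/3]$ the two terms of the integrand are never both non-zero, so $EZ^2\ge c\epsilon\sqrt\tau$. The integrand is bounded and vanishes unless $|B|\le\epsilon$, so $EZ^4\le C\epsilon^2\tau$. Hölder's inequality gives $E|Z|\ge c(\epsilon\sqrt\tau)^{1/2}$. Since $\epsilon/\sqrt\tau\to0$, for large $j$ we obtain
$$E|\xi_1|\ge c(\epsilon\sqrt\tau)^{1/2},\qquad E\xi_1^2\le C\epsilon\sqrt\tau.$$

By Chebyshev's inequality, $\sum_{i\le\nu}|\xi_i|\ge c\,2^{-j/4}j^{-2}$ with probability tending to $1$. For $A=\{i:\xi_i>0\}$, this sum equals $D_j(B+h_A)-D_j(B+h_{A^c})$. One of these two drifts is therefore suitable. ∎

**2. Choice of the Brownian motion.** Let $W^{(j)}$ be independent standard Brownian motions in $\mathbb R^{d_j}$, and set
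$$X=\big(j^{-1}d_j^{-1/2}W^{(j)}\big)_{j\ge1}\ \text{ in }\ \bigoplus_j\mathbb R^{d_j}=\ell^2.$$
Its covariance is injective and has trace $\sum j^{-2}$.

For deterministic $h\in\mathcal K_j$, put $\eta=jd_j^{-1/2}\int_0^1h'\,dW^{(j)}\in\mathbb R^{d_j}$. As $d_j\to\infty$, the law of large numbers in $C[0,1]$ gives $\eta\cdot X\to h$ uniformly, and $|\eta|\to j\|h'\|_2$.

The set $\mathcal K_j$ is compact in $C[0,1]$. We may therefore fix $d_j$ so large that, with probability at least $1-1/j$, every $h\in\mathcal K_j$ lies within $\epsilon_j^3$ of a path $\eta\cdot X$ with $|\eta|\le4/j$.

**3. Conclusion.** Fix $\theta\ne0$, and apply Lemma 4.1 to $B=\theta\cdot X$. Almost surely, its event and the event of point **2** occur together for infinitely many $j$. Along these $j$, the first bound in (4.1) provides $\eta_j\to0$ with
$$|D_j((\theta+\eta_j)\cdot X)|\ge2^{-j/4}j^{-3}-C\epsilon_j.$$
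By the second bound, $[L^{\theta+\eta_j,\cdot}]_\gamma\to\infty$ for every $\gamma>1/6$.

Almost surely this holds for all $\theta$ in a countable dense set. The sets $\{\theta\neq0:[L^{\theta,\cdot}]_\gamma\le n\}$ are closed in $\ell^2\setminus\{0\}$ by Theorem 1.1, and so they are nowhere dense. Take their union over integers $n$ and rational $\gamma>1/6$. ∎

## 5 Proof of Theorem 1.3

**1. The lower bound.** It suffices to treat $d=2^q$. We build $M$ in stages $j=q,q-1,\dots,1$. At the start of stage $j$, an orthonormal family $e^j_1,\dots,e^j_{2^j}$ is known; for $j=q$ it is the canonical basis.

Let $r_j=(q2^j)^{-1/2}$. For $i=1,\dots,2^j$ in turn, move $M$ in the direction $e^j_i$ by a new standard Brownian motion, stopped when it leaves $(-r_j,r_j)$. Let $\zeta_i$ be the exit sign. Then set
$$e^{j-1}_i=\frac{\zeta_{2i-1}e^j_{2i-1}-\zeta_{2i}e^j_{2i}}{\sqrt2}.$$
The displacement produced by the $i$-th pair of moves is $r_j(\zeta_{2i-1}e^j_{2i-1}+\zeta_{2i}e^j_{2i})$. It is orthogonal to all directions used later. Hence $M$ is a continuous martingale with $|M|^2\le\sum_j2^jr_j^2=1$.

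The unit vector $\theta=e_1^0$ takes finitely many values. It is orthogonal to the displacement of every pair, and $|\theta\cdot e^j_i|=2^{-j/2}$ for all $i,j$. So each pair starts with $\theta\cdot M=0$. Its first move adds $2^{-j/2}r_j\mathcal E_{ij}$ to the local time at $0$, where the $\mathcal E_{ij}$ are independent standard exponential variables. Thus
$$\Lambda(M)\ge\frac1{\sqrt q}\sum_{j=1}^q2^{-j}\sum_{i\le2^{j-1}}\mathcal E_{ij}.$$
The right side has mean $\sqrt q/2$ and variance at most $1/q$. This proves the lower bound.

For the example in $\ell^2$, take independent martingales $M^{(n)}$ of this kind with $q=16^n$, and set $M=(2^{-n}M^{(n)})_{n\ge1}$. By Chebyshev's inequality and the Borel–Cantelli lemma, a.s. $\Lambda(M)\ge2^{-n}(4^n/2-1)$ for all large $n$.

**2. The upper bound.** Let $\Theta$ be a finite set of unit vectors, and put
$$\Lambda=\max_{\theta\in\Theta}\sup_aL^a_\infty(\theta\cdot M),\qquad V=\operatorname{tr}\langle M\rangle_\infty.$$
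Then $EV\le1$, and $E\Lambda<\infty$ by (1.1). For $\theta\in\Theta$ and rational $a\in[-1,1]$, write $Y=\theta\cdot M-a$ and $F=\int_0^\infty\operatorname{sgn}(Y)\,dY$. Tanaka's formula gives $L^a_\infty(\theta\cdot M)\le1-F$.

**2.a. Regularization of $F$.** Let $q=\lceil2\log_2d\rceil$. For $k\ge0$, put $\epsilon=2^{-k}$ and $t_0=0$.

- If $k\le q$, let $\rho=\sqrt\epsilon$ and $t_{i+1}=\inf\{t\ge t_i:|M_t-M_{t_i}|=\rho\}$.
- If $k>q$, let $\rho=\epsilon$ and $t_1=\infty$.

In both cases $\rho|M_t-M_{t_i}|\le\epsilon$ between $t_i$ and $t_{i+1}$. The number $\nu_k$ of finite $t_i$ has mean at most $1+2^k$, and equals $1$ for $k>q$.

For deterministic $z=(\eta,x_0,x_1,\dots)\in\mathbb R^d\times\mathbb R^{\mathbb N}$, define
$$Y^z_t=\eta\cdot M_t+\sum_{t_i\le t}x_i,\qquad F_k(z)=\int_0^\infty\operatorname{sgn}(Y^z)\,\eta\cdot dM,$$
choosing a version jointly measurable in $(z,\omega)$. Let $\Pi_k$ be the product law under which $\eta\sim N(0,(\rho^2+1/d)I)$, $x_0\sim N(0,1)$, and $x_i\sim N(0,\epsilon^2)$ for $i\ge1$.

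Now fix the path of $M$. Let $G\in\mathbb R^d$ and $g_0,g_1,\dots$ be independent standard Gaussian variables. Let $Q_k$ be the law of $z$ given by
$$\eta=\theta+\rho G,\qquad x_0=-a+\epsilon g_0,\qquad x_i=\epsilon(g_i-g_{i-1})-\rho\,G\cdot(M_{t_i}-M_{t_{i-1}})$$
for $1\le i<\nu_k$, and $x_i=\epsilon g_i$ afterwards. Put $\bar F_k=\int F_k\,dQ_k$.

For $1\le i<\nu_k$, given the preceding coordinates, $x_i$ is Gaussian with variance $\epsilon^2$. Its conditional mean has second moment at most $2\epsilon^2$. The chain rule for relative entropy therefore gives
$$H(Q_k|\Pi_k)\le H_k:=\frac d2\log\Big(1+\frac1{d\rho^2}\Big)+k+\nu_k.$$
This bound does not depend on $(\theta,a)$. We have $EH_k\le C2^k$ for $k\le q+1$, and $H_k\le Cdk$ for $k>q$.

On $[t_i,t_{i+1})$, under $Q_k$,
$$Y^z_t-Y_t=\epsilon g_i+\rho\,G\cdot(M_t-M_{t_i}),$$
which is centred Gaussian with variance at most $2\epsilon^2$. Write $\langle\cdot\rangle$ for the total bracket of a stochastic integral. The occupation formula gives, pathwise,
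$$\int\langle F_k(z)-F\rangle\,Q_k(dz)\le16\int_0^\infty e^{-Y^2/4\epsilon^2}d\langle Y\rangle+2\rho^2V\le C2^{-k}(\Lambda+V).\tag{5.1}$$
For $k>q$ the law $Q_k$ is deterministic, so (5.1) implies $\bar F_k\to F$ in $L^2$.

**2.b. Study of $\bar F_{k-1}-\bar F_k$.** Set $F_{-1}=H_{-1}=0$. For $\mu_k>0$, let $\Delta=F_{k-1}(z)-F_k(z')$ and
$$Z_k=\iint\exp\big(\mu_k\Delta-\tfrac12\mu_k^2\langle\Delta\rangle\big)\,\Pi_{k-1}(dz)\,\Pi_k(dz'),$$
with the first integral omitted when $k=0$. Then $EZ_k\le1$, and $Z_k$ does not depend on $(\theta,a)$.

We use the inequality $\int\Phi\,dQ\le H(Q|\Pi)+\log\int e^\Phi d\Pi$ path by path. Applied to $\pm F_k-\frac12\langle F_k\rangle$, it shows that $\bar F_k$ is well defined. Applied to $Q_{k-1}\otimes Q_k$, together with (5.1), it gives
$$\bar F_{k-1}-\bar F_k\le\frac{H_{k-1}+H_k+Z_k}{\mu_k}+C_3\mu_k2^{-k}(\Lambda+V).$$

Take $\mu_k=c2^k/q$ for $k\le q+1$ and $\mu_k=c2^{k/2}$ afterwards, with $c$ so small that $C_3\sum\mu_k2^{-k}\le1/2$. Sum over $k$ and take the supremum over $(\theta,a)$:
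$$\Lambda\le1+\sum_{k\ge0}\frac{H_{k-1}+H_k+Z_k}{\mu_k}+\frac12(\Lambda+V).$$
The series has mean at most $Cq^2+C\sum_{k>q}dk2^{-k/2}\le Cq^2$. Hence $E\Lambda\le Cq^2$ for every finite $\Theta$, which proves the upper bound. ∎
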